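\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,bm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{thm}

\def\ann{\operatorname{Ann}}
\def\depth{\operatorname{depth}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{\mathbf{R}Hom}}
\def\RG{\mathbf{R}\Gamma}
\def\lten{\otimes^{\mathbf{L}}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\height{\operatorname{ht}}
\def\id{\operatorname{id}}
\def\ker{\operatorname{Ker}}
\def\spec{\operatorname{Spec}}
\def\supp{\operatorname{Supp}}
\def\thick{\operatorname{thick}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
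\def\q{\mathfrak{q}}
\def\PP{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\T{\mathcal{T}}
\def\V{\mathrm{V}}
\def\D{\mathrm{D}}
\def\der{\mathsf{D}}
\def\eps{\varepsilon}

\begin{document}
\title{Stability and rigidity of injective dimensions of localizations of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For an ideal $I$ of an arbitrary commutative noetherian ring and a finitely generated module $M$, we prove that the injective dimension of $(M/I^nM)_\p$ is constant in $n$ beyond a bound that is the same for all prime ideals $\p$.
We also determine how the constant value is reached.
Past an explicit bound given by the local cohomology of the associated graded module, each prime ideal has at most $\ell-1$ exceptional exponents, where $\ell$ is the analytic spread, and every pattern that our theorem allows occurs over a hypersurface.
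The key point is that any $\ell$ of the modules $M/I^nM$ in this range generate the same thick subcategory of the derived category.
Applications to Gorenstein dimensions and Bass numbers are given.
\end{abstract}
\maketitle

\section{Introduction}

In this paper, a ring means a commutative noetherian ring.
We fix a ring $R$, an ideal $I$ and a finitely generated $R$-module $M$.
Many homological invariants of $M/I^nM$ settle down as $n$ grows.
For a local ring, this was shown for the depth by Brodmann \cite{Br}, and for the projective and injective dimensions by Kodiyalam \cite{Ko}, who also proved that each Bass number is eventually a polynomial in $n$.
Dey, Ghosh, Pramanik, Puthenpurakal and Sahoo \cite{DGPPS} extended these local results to several ideals and to coherent functors.

Kimura \cite{Ki,Ki2} studied whether the stabilization happens simultaneously at all prime ideals.
By \cite[Theorem 1.1]{Ki}, this is the case for the injective dimension if $\bar R=R/(I+\ann_RM)$ is acceptable or semi-local, or if $M$ or some $M/I^nM$ has finite injective dimension.
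The proof rests on the openness of loci, and it does not say for which $n$ the eventual value is attained.
Some information of the latter kind is available in neighboring problems.
Chardin, Jouanolou and Rahimi \cite{CJR} showed that, beyond the regularity of a graded module, the depth of a homogeneous component is at least its eventual value and does not change once it has reached that value.
Asadollahi and Puthenpurakal \cite{AP} used the regularity to study the homological dimensions of $\m^nM$ for the maximal ideal $\m$ of a local ring.

We remove all the hypotheses from Kimura's theorem, and we determine exactly what can happen before the eventual value is reached.
The answer depends on two numbers.
Put $A=\bigoplus_{n\ge0}I^n$ and $G=\bigoplus_{n\ge0}I^nM/I^{n+1}M$, and set
\begin{align*}
a(I,M)&=\min\{a\ge0\mid H^i_{A_+}(G)_n=0\text{ for all $i$ and all $n>a$}\},\\
\ell(I,M)&=\min\{\ell\ge1\mid \dim_A(G\otimes_R\kappa(\p))\le\ell\text{ for all }\p\in\spec(R)\},
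\end{align*}
where $\dim_A(G\otimes_R\kappa(\p))$ stands for the Krull dimension over the fiber ring $A\otimes_R\kappa(\p)$.
Thus $a(I,M)$ is at most the Castelnuovo--Mumford regularity of $G$ when $G\ne0$.
The number $\ell(I,M)$ is the largest local analytic spread of $I$ on $M$, except that we do not allow it to be zero.
It is at most $\max\{1,\dim M\}$, and at most $r$ if $I$ is generated by $r\ge1$ elements.
We call a set $\Sigma$ of positive integers \emph{$(a,\ell)$-admissible} if $\Sigma_{>a}=\{n\in\Sigma\mid n>a\}$ satisfies one of the following conditions.
\begin{enumerate}[\quad\rm(a)]
\item $\Sigma_{>a}$ contains every integer $n>a$.
\item $\Sigma_{>a}=\{a+1,\ldots,a+\ell\}$.
\item $\Sigma_{>a}$ has at most $\ell-1$ elements.
\end{enumerate}

\begin{thm}[Corollary \ref{id rigid}, Theorems \ref{uniform} and \ref{realization}]\label{main1}
Let $R$ be any ring, and put $a=a(I,M)$ and $\ell=\ell(I,M)$.
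\begin{enumerate}[\rm(1)]
\item There is an integer $k>0$ such that
$$
\id_{R_\p}(M/I^nM)_\p=\id_{R_\p}(M/I^kM)_\p
$$
for every $n\ge k$ and every $\p\in\spec(R)$.
\item For every $\p\in\spec(R)$, the set $\{n>0\mid\id_{R_\p}(M/I^nM)_\p<\infty\}$ is $(a,\ell)$-admissible.
In particular, at each $\p$ the equality in {\rm(1)} holds for all $n\ge a+2$ with at most $\ell-1$ exceptions.
\end{enumerate}
Conversely, for all integers $a\ge0$ and $\ell\ge1$, every $(a,\ell)$-admissible set equals $\{n>0\mid\id_R(M/I^nM)<\infty\}$ for some local hypersurface $R$ and some $I$ and $M$ with $a(I,M)=a$ and $\ell(I,M)=\ell$.
\end{thm}

By (2), the eventual value can be read off at all prime ideals from any $\ell$ distinct exponents $n\ge a+2$.
If $\ell=1$, then $k=a+2$ works.
The converse shows that both $\ell-1$ and $a+2$ are optimal.
It also shows that for $\ell\ge2$ the integer $k$ cannot be bounded in terms of $R$, $I$, $a$ and $\ell$.

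Both (1) and (2) are deduced from the following theorem, which does not refer to any particular homological dimension.
We write $\thick(-)$ for the thick closure in the derived category of $R$.

\begin{thm}[Theorem \ref{thick}]\label{main2}
Put $a=a(I,M)$ and $\ell=\ell(I,M)$.
For any distinct integers $n_1,\ldots,n_\ell\ge a+2$, one has
$$
\thick(M/I^{n_1}M,\ldots,M/I^{n_\ell}M)=\thick(M/I^nM\mid n>a).
$$
\end{thm}

The exponents need not be consecutive.
To deal with the gaps between them, we borrow the construction of pure resolutions due to Eisenbud and Schreyer \cite{ES}.
Their supernatural sheaves are the source of the examples in Theorem \ref{main1}.
Theorem \ref{main2} also implies that the Gorenstein dimension and the Gorenstein injective dimension of $(M/I^nM)_\p$ are eventually constant for each $\p$ (Corollary \ref{gor}).
For these two dimensions, we have not been able to decide whether one bound serves all $\p$.

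Our last result concerns Bass numbers.
Its first two assertions were proved in \cite[Theorem 1.2(1)]{Ki} when $\bar R$ is semi-local, or acceptable of finite dimension.
We say that a domain $B$ has \emph{generically bounded Bass numbers} if, for each $i$, the function $\q\mapsto\mu^i_B(\q,B)$ is bounded on some nonempty open subset of $\spec(B)$.

\begin{thm}[Theorem \ref{bass}]\label{main3}
Let $R$ be any ring and $s\ge0$ an integer.
\begin{enumerate}[\rm(1)]
\item There is $k>0$ such that for every prime ideal $\q$ the function $n\mapsto\mu^s(\q,M/I^nM)$ is given by a polynomial for $n\ge k$.
\item If $R/\p$ has generically bounded Bass numbers for all $\p\in\supp_R(M/IM)$, then only finitely many polynomials occur in {\rm(1)}.
\item If $R/\p$ does not have generically bounded Bass numbers, then infinitely many polynomials occur for $I=\p$, $M=R/\p$ and some $s$.
\end{enumerate}
\end{thm}

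Section 2 contains the proof of Theorem \ref{main2}.
Assertions (1) and (2) of Theorem \ref{main1} are proved in Section 3, and the converse in Section 4.
Section 5 treats Bass numbers.

\begin{conv}
We put $I^n=R$ for $n\le0$ and abbreviate $L_n=M/I^nM$.
The residue field of $R_\p$ is $\kappa(\p)$, and $\mu^i_R(\p,L)=\dim_{\kappa(\p)}\Ext^i_{R_\p}(\kappa(\p),L_\p)$.
We write $\V(\p)$ and $\D(f)$ for the usual closed and open subsets of $\spec(R)$, and $\der(R)$ for the derived category of $R$-modules.
The homological dimensions of the zero module are $-\infty$.
Polynomial rings carry the standard grading.
\end{conv}

\section{Thick closures of quotient modules}

The aim of this section is to prove Theorem \ref{main2}.
We first treat the components of a graded module, and then pass from $I^nM$ to $M/I^nM$ by means of a Koszul complex.

\begin{dfn}
A full subcategory of $\der(R)$ is \emph{thick} if it is triangulated and closed under isomorphisms and direct summands.
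The smallest thick subcategory containing given objects $X_\lambda$ is denoted by $\thick(X_\lambda\mid\lambda)$.
\end{dfn}

The preimage of a thick subcategory under an exact functor $F$ is thick.
In particular, $X\in\thick(Y)$ implies $FX\in\thick(FY)$.
We also need the following known facts.

\begin{lem}\label{facts}
Let $X$ and $Y$ be finitely generated $R$-modules.
\begin{enumerate}[\rm(1)]
\item \cite[Theorem 3.6]{L} If $X_\p\in\thick(Y_\p)$ in $\der(R_\p)$ for all $\p\in\spec(R)$, then $X\in\thick(Y)$.
\item \cite[Corollary 2.16]{L} If $R\to R'$ is faithfully flat and $X\otimes_RR'\in\thick(Y\otimes_RR')$ in $\der(R')$, then $X\in\thick(Y)$.
\item Let $K$ be the Koszul complex on $b_1,\ldots,b_r\in R$.
If a power of each $b_i$ kills $X$, then $\thick(K\otimes_RX)=\thick(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
We recall the proof of (3).
The complex $K\otimes X$ is obtained from $X$ by taking $r$ mapping cones, so it lies in $\thick(X)$.
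The octahedral axiom gives exact triangles $K(b^t)\to K(b^{t+1})\to K(b)\to$ for $b\in R$ and $t>0$.
Changing one tensor factor at a time, we get $K(b_1^t,\ldots,b_r^t)\otimes X\in\thick(K\otimes X)$.
For large $t$ this complex has zero differential, and hence has $X$ as a direct summand.
\end{proof}

\begin{rem}\label{graded}
Let $S=R[x_1,\ldots,x_r]$ with $r\ge1$, and let $N$ be a graded $S$-module, not necessarily finitely generated.
\begin{enumerate}[\rm(1)]
\item If $H^i_{S_+}(N)_n=0$ for all $i$, then the natural map $N_n\to\RG(\PP^{r-1}_R,\widetilde N(n))$ is an isomorphism in $\der(R)$.
This follows by comparing the \v Cech complexes.
\item The module $N/N_{\ge t}$ is $S_+$-torsion and lives in degrees less than $t$.
Hence $H^i_{S_+}(N_{\ge t})_n\cong H^i_{S_+}(N)_n$ for all $i$ and all $n\ge t$.
\end{enumerate}
\end{rem}

For consecutive degrees, the next proposition is a familiar consequence of the Koszul complex.
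The proof for arbitrary degrees is the construction of \cite[Section 5]{ES}, carried out over $R$ and with coefficients in a sheaf.

\begin{prop}\label{pure}
Let $S=R[x_1,\ldots,x_r]$ with $r\ge1$, and let $N$ be a graded $S$-module.
Let $d_0<\cdots<d_r$ be integers such that $H^i_{S_+}(N)_{d_j}=0$ for all $i$ and $j$.
Then each of the $R$-modules $N_{d_0},\ldots,N_{d_r}$ lies in the thick closure of the other $r$.
\end{prop}

\begin{proof}
Put $m_0=r-1$ and $m_j=d_j-d_{j-1}-1$ for $1\le j\le r$.
With $e=d_r-d_0$ we have $m_0+\cdots+m_r=e-1$.
Let
$$
Y=\PP^{m_0}_R\times_R\PP^{m_1}_R\times_R\cdots\times_R\PP^{m_r}_R,
$$
and let $y_{j0},\ldots,y_{jm_j}$ be the coordinates of the factor $\PP^{m_j}_R$.
The $e$ coefficients of the polynomial $\prod_{j=0}^r\bigl(\sum_{i=0}^{m_j}y_{ji}T^i\bigr)$ in $T$ are sections of $\OO_Y(1,\ldots,1)$.
They have no common zero, since a product of nonzero polynomials over a field is nonzero.
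Therefore their Koszul complex is locally split exact.
For $t\in\Z$ set
$$
\mathcal G_t=\widetilde N(t)\boxtimes\OO(t-d_1)\boxtimes\cdots\boxtimes\OO(t-d_r).
$$
Tensoring the Koszul complex with $\mathcal G_{d_r}$, we obtain an exact sequence
\begin{equation}\label{pure1}
0\to\mathcal G_{d_0}\to\mathcal G_{d_0+1}^{\oplus e}\to\cdots\to\mathcal G_t^{\oplus\binom{e}{t-d_0}}\to\cdots\to\mathcal G_{d_r}\to0.
\end{equation}
The standard \v Cech complex of $\OO(u)$ on $\PP^m_R$ is a bounded complex of free $R$-modules, so the K\"unneth formula gives
$$
\RG(Y,\mathcal G_t)\cong\RG(\PP^{r-1}_R,\widetilde N(t))\lten_R\RG(\PP^{m_1}_R,\OO(t-d_1))\lten_R\cdots\lten_R\RG(\PP^{m_r}_R,\OO(t-d_r)).
$$
The complex $\RG(\PP^m_R,\OO(u))$ is zero if $-m\le u\le-1$, and otherwise it is a shift of $R^{\oplus c}$ for some $c>0$.
Thus the factor coming from $\PP^{m_j}_R$, $j\ge1$, vanishes when $d_{j-1}<t<d_j$ and is a shift of a free module of positive rank for all other $t$.
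It follows that for $d_0\le t\le d_r$ the complex $\RG(Y,\mathcal G_t)$ is zero unless $t$ is one of the $d_j$.
By Remark \ref{graded}(1), $\RG(Y,\mathcal G_{d_j})$ is a shift of $N_{d_j}^{\oplus c_j}$ for some $c_j>0$.

Each term of the bounded exact sequence \eqref{pure1} lies in the triangulated subcategory generated by the other terms.
Applying $\RG(Y,-)$ and passing to a direct summand finishes the proof.
\end{proof}

The module $\bigoplus_nL_n$ does not satisfy the vanishing hypothesis of Proposition \ref{pure} in general.
The following lemma lets us work with $\bigoplus_nI^nM$ instead.
The subcomplex used in the proof of (2) is the one in Serre's treatment of multiplicities \cite[Chapter IV]{Se}.

\begin{lem}\label{rees}
Let $r\ge1$ and $b_1,\ldots,b_r\in I$, and suppose that $(b_1,\ldots,b_r)I^nM=I^{n+1}M$ for all large $n$.
Let $a\ge a(I,M)$.
Regard $G$ and $E=\bigoplus_{n\in\Z}I^nM$ as graded modules over $S=R[x_1,\ldots,x_r]$, with $x_i$ acting as $b_i$.
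\begin{enumerate}[\rm(1)]
\item One has $H^i_{S_+}(G)_n=0=H^i_{S_+}(E)_n$ for all $i$ and all $n>a$.
\item Let $K$ be the Koszul complex on $b_1,\ldots,b_r$.
If $n>a+r$, then $K\otimes_RM$ is a direct summand of $K\otimes_RL_n$ in $\der(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): By assumption, $G$ and $E_{\ge0}$ are finitely generated over $S$, and a power of $A_+$ kills $G/S_+G$.
So the ideals $S_+A+\ann_AG$ and $A_++\ann_AG$ have the same radical, and $H^i_{S_+}(G)\cong H^i_{A_+}(G)$.
This proves the assertion for $G$.
By Remark \ref{graded}(2) and the finite generation of $E_{\ge0}$, we have $H^i_{S_+}(E)_n=0$ for all large $n$.
The exact sequence $0\to E(1)\to E\to G\to0$ shows that $H^i_{S_+}(E)_{n+1}\to H^i_{S_+}(E)_n$ is surjective for $n>a$.
Now use descending induction on $n$.

(2): The degree $n$ part of the Koszul complex of $x_1,\ldots,x_r$ on $E$ is
$$
C=(0\to K_r\otimes I^{n-r}M\to\cdots\to K_1\otimes I^{n-1}M\to K_0\otimes I^nM\to0).
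$$
The corresponding complex of sheaves on $\PP^{r-1}_R$ is exact, and its terms are direct sums of copies of $\widetilde E(n-i)$ with $0\le i\le r$.
Since $n-i>a$, it follows from (1) and Remark \ref{graded}(1) that these sheaves have no higher cohomology and that the complex of global sections is $C$.
Hence $C$ is exact.
There are inclusions of complexes $K\otimes I^nM\subseteq C\subseteq K\otimes M$, so the first map in the exact triangle
\begin{equation}\label{rees1}
K\otimes I^nM\to K\otimes M\to K\otimes L_n\to
\end{equation}
is zero in $\der(R)$.
Therefore the second map is a split monomorphism.
\end{proof}

We can now prove the main result of this section.
It contains Theorem \ref{main2}, because the largest of $\ell$ distinct integers that are at least $a+2$ exceeds $a+\ell$.

\begin{thm}\label{thick}
Put $a=a(I,M)$ and $\ell=\ell(I,M)$.
Let $a<n_1<\cdots<n_\ell$ and $n>a$ be integers.
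\begin{enumerate}[\rm(1)]
\item One has $I^nM\in\thick(I^{n_1}M,\ldots,I^{n_\ell}M)$ and $G_n\in\thick(G_{n_1},\ldots,G_{n_\ell})$.
\item If $n_\ell>a+\ell$, then $L_n\in\thick(L_{n_1},\ldots,L_{n_\ell})$.
\end{enumerate}
\end{thm}

\begin{proof}
By (1) and (2) of Lemma \ref{facts}, it is enough to prove the assertions, with the same $a$ and $\ell$, after base change to $R_\p[T]_{\p R_\p[T]}$ for each prime ideal $\p$.
Local cohomology commutes with flat base change, and the dimension of $G\otimes_R\kappa(\p)$ is not affected by a field extension.
So we may assume that $(R,\m)$ is local with infinite residue field, that $a(I,M)\le a$, and that $G/\m G$ has dimension at most $\ell$.
We may also assume $I\subseteq\m$, as the case $I=R$ is trivial.

The module $G/\m G=\bigoplus_jI^jM/\m I^jM$ has a homogeneous system of parameters of degree one, unless it is zero.
Lifting it to $I$ and adding zeros if necessary, we get $b_1,\ldots,b_\ell\in I$.
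By Nakayama's lemma, $(b_1,\ldots,b_\ell)I^jM=I^{j+1}M$ for all large $j$.
Thus Lemma \ref{rees} applies with $r=\ell$.

(1): We may assume that $n$ is none of the $n_i$.
Arrange $n,n_1,\ldots,n_\ell$ in increasing order, and apply Proposition \ref{pure} to $E$ and to $G$.
This is allowed by Lemma \ref{rees}(1).

(2): Put $\T=\thick(L_{n_1},\ldots,L_{n_\ell})$, and let $K$ be the Koszul complex on $b_1,\ldots,b_\ell$.
Lemma \ref{facts}(3) gives $K\otimes L_{n_i}\in\T$ for all $i$.
As $n_\ell>a+\ell$, Lemma \ref{rees}(2) gives $K\otimes M\in\T$.
The triangle \eqref{rees1} exists for every exponent, so $K\otimes I^{n_i}M\in\T$ for all $i$.
Applying the functor $K\otimes-$ to (1), we get $K\otimes I^nM\in\T$.
Using \eqref{rees1} again, we obtain $K\otimes L_n\in\T$, and hence $L_n\in\T$ by Lemma \ref{facts}(3).
\end{proof}

\begin{cor}\label{admissible}
Put $a=a(I,M)$ and $\ell=\ell(I,M)$.
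For every thick subcategory $\T$ of $\der(R)$, the set $\Sigma=\{n>0\mid L_n\in\T\}$ is $(a,\ell)$-admissible.
In particular, $\Sigma$ contains either all integers $n>a$ or at most $\ell-1$ integers $n\ge a+2$.
\end{cor}

\begin{proof}
If $\Sigma_{>a}$ satisfies neither (b) nor (c), then it has at least $\ell$ elements, and one of them exceeds $a+\ell$.
Theorem \ref{thick}(2) then shows that (a) holds.
\end{proof}

Here is a first application, to the Gorenstein homological dimensions.

\begin{cor}\label{gor}
For each prime ideal $\p$, the Gorenstein dimension and the Gorenstein injective dimension of the $R_\p$-module $(L_n)_\p$ are constant for large $n$.
The latter takes its eventual value for all $n\ge a(I,M)+2$ with at most $\ell(I,M)-1$ exceptions.
\end{cor}

\begin{proof}
We may assume $\p\in\supp_R(M/IM)$, so that $(L_n)_\p\ne0$ for all $n>0$.
For either dimension, the complexes with finitely generated total homology on which it is finite form a thick subcategory of $\der(R_\p)$; see \cite[Chapter 9]{CFH}.
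Corollary \ref{admissible} applies to its preimage in $\der(R)$.
A finite Gorenstein injective dimension of $(L_n)_\p$ equals $\depth R_\p$ by \cite{KTY}.
A finite Gorenstein dimension equals $\depth R_\p-\depth(L_n)_\p$ by the Auslander--Bridger formula, and this number is eventually constant by \cite{Br}.
\end{proof}

\section{Stability of injective dimensions}

In this section we prove (1) and (2) of Theorem \ref{main1}.
We use two standard facts about a nonzero finitely generated module $L$ over a local ring $R$ with residue field $\kappa$.
First, $\id_RL=\sup\{i\mid\Ext^i_R(\kappa,L)\ne0\}$.
Second, this number equals $\depth R$ if it is finite.
See \cite[Proposition 3.1.14 and Theorem 3.1.17]{BH}.

\begin{cor}\label{id rigid}
Put $a=a(I,M)$ and $\ell=\ell(I,M)$, and let $\p$ be a prime ideal.
Then $\{n>0\mid\id_{R_\p}(L_n)_\p<\infty\}$ is $(a,\ell)$-admissible.
The function $n\mapsto\id_{R_\p}(L_n)_\p$ takes its eventual value for all $n\ge a+2$ with at most $\ell-1$ exceptions, and this value is the maximum of its values at any $\ell$ distinct integers $n\ge a+2$.
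\end{cor}

\begin{proof}
Apply Corollary \ref{admissible} to the thick subcategory of those $X\in\der(R)$ for which $\RHom_{R_\p}(\kappa(\p),X_\p)$ has bounded cohomology.
The modules $L_n$ with $n>0$ all have the same support.
So in case (a) the function is constant for $n>a$, with value $\depth R_\p$ or $-\infty$.
In cases (b) and (c) its value is $\infty$ for all but at most $\ell-1$ integers $n\ge a+2$.
\end{proof}

To find one bound for all prime ideals, we cut $\spec(R)$ into finitely many locally closed pieces.
On each piece we describe the finite injective dimension locus in a way that does not involve $n$, whether or not this locus is open.

\begin{lem}\label{cover}
Suppose that an element $f_\p\in R\setminus\p$ is given for each prime ideal $\p$.
Then finitely many of the sets $\V(\p)\cap\D(f_\p)$ cover $\spec(R)$.
\end{lem}

\begin{proof}
Otherwise there is a minimal closed set $Z$ that is not contained in a finite union of these sets.
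It is irreducible, say $Z=\V(\p)$.
But then $Z$ is the union of $\V(\p)\cap\D(f_\p)$ and a strictly smaller closed set, which is a contradiction.
\end{proof}

The next lemma is implicit in the proof of \cite[Theorem 2.7]{Ki}.
We include a short direct argument.
Recall that a complex over a ring $B$ is \emph{perfect} if it lies in $\thick(B)$.

\begin{lem}\label{perfect}
Let $L$ be a finitely generated $R$-module and $\p$ a prime ideal with $\id_{R_\p}L_\p<\infty$.
Then there is $f\in R\setminus\p$ such that $\RHom_R(R/\p,L)_f$ is perfect over $(R/\p)_f$.
\end{lem}

\begin{proof}
Let $K$ be the Koszul complex on a system of $c$ generators of $\p$.
Each $H_j(K)$ is a finitely generated $R/\p$-module, and $H_0(K)=R/\p$.
Put $W^i=\Ext^i_R(R/\p,L)$, and take an integer $d\ge\max\{c,\id_{R_\p}L_\p\}$.
After inverting an element outside $\p$, we may assume that all $H_j(K)$ and $W^0,\ldots,W^d$ are free over $R/\p$, and that $W^{d+1}=\cdots=W^{d+c+1}=0$.
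It remains to prove $W^m=0$ for all $m>d+c+1$, which we do by induction on $m$.

Consider the spectral sequence
$$
E_2^{i,j}=\Ext^i_R(H_j(K),L)\Longrightarrow H^{i+j}(\Hom_R(K,L)).
$$
Here $E_2^{i,j}$ is a direct sum of copies of $W^i$, and it is zero unless $0\le j\le c$.
No nonzero differential leaves the position $(m,0)$.
The differentials that can enter it start at the positions $(m-j-1,j)$ with $1\le j\le c$.
These terms vanish, since $d<m-j-1<m$.
Hence $W^m=E_\infty^{m,0}$, which is zero because the abutment vanishes in degrees greater than $c$.
\end{proof}

\begin{thm}\label{uniform}
There is an integer $k>0$ such that $\id_{R_\q}(L_n)_\q=\id_{R_\q}(L_k)_\q$ for every $n\ge k$ and every $\q\in\spec(R)$.
\end{thm}

\begin{proof}
Put $a=a(I,M)$ and $\ell=\ell(I,M)$, and fix a prime ideal $\p$.
By Lemma \ref{cover}, it suffices to find $f\notin\p$ and $k>0$ such that the assertion holds for all $\q\in\V(\p)\cap\D(f)$.

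If $\p\notin\supp_R(M/IM)$, take $k=1$ and an element $f\notin\p$ killing $M/IM$.
If there is $k>0$ such that $\id_{R_\p}(L_n)_\p=\infty$ for all $n\ge k$, then the same holds at every $\q\supseteq\p$, and we take $f=1$.
By Corollary \ref{id rigid}, we are left with the case where $(L_n)_\p$ is nonzero and of finite injective dimension for all $n>a$.

By Lemma \ref{perfect}, there is $f\notin\p$ such that $X_n=\RHom_R(R/\p,L_n)_f$ is perfect over $(R/\p)_f$ for the $\ell$ exponents $n=a+2,\ldots,a+\ell+1$.
The objects $X\in\der(R)$ for which $\RHom_R(R/\p,X)_f$ is perfect over $(R/\p)_f$ form a thick subcategory.
Therefore Theorem \ref{thick}(2) shows that $X_n$ is perfect for all $n>a$.

Let $\q\in\V(\p)\cap\D(f)$ and $n>a$.
Write $B=R_\q/\p R_\q$, $\kappa=\kappa(\q)$ and $X=(X_n)_\q$.
Adjunction and the perfectness of $X$ give
\begin{align*}
\RHom_{R_\q}(\kappa,(L_n)_\q)&\cong\RHom_B(\kappa,X)\cong\RHom_B(\kappa,B)\lten_BX\\
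&\cong\RHom_B(\kappa,B)\otimes_\kappa(\kappa\lten_BX).
\end{align*}
The left side is nonzero, as $(L_n)_\q\ne0$.
So the cohomology of $\kappa\lten_BX$ is nonzero, and it is bounded since $X$ is perfect.
Consequently the left side has bounded cohomology if and only if $\RHom_B(\kappa,B)$ does.
This means that
$$
\id_{R_\q}(L_n)_\q=
\begin{cases}
\depth R_\q&\text{if $R_\q/\p R_\q$ is Gorenstein},\\
\infty&\text{otherwise}.
\end{cases}
$$
The right side does not depend on $n$, so we may take $k=a+1$.
\end{proof}

\section{Modules with prescribed injective dimensions}

This section proves the converse part of Theorem \ref{main1}.
Fix a field $\Bbbk$ and an integer $\ell\ge1$.
Until the end of the section, we set
$$
\Lambda=\Bbbk[\eps]/(\eps^2),\qquad S=\Bbbk[x_1,\ldots,x_\ell],\qquad R=\Lambda[x_1,\ldots,x_\ell],
$$
with $\deg\eps=0$, and we put $I=(x_1,\ldots,x_\ell)R$ and $\m=I+\eps R$.
All $R$-modules are finitely generated and graded.
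Since $I$ is $\m$-primary, localizing at $\m$ changes neither $M/I^nM$ nor $a(I,M)$ nor $\ell(I,M)$.
The number $a(I,M)$ can be computed from $H^i_{S_+}(G)$, where the $x_i$ act on $G$ in degree one.

\begin{lem}\label{test}
Let $L$ be an $R$-module killed by a power of $I$.
Then $\id_{R_\m}L<\infty$ if and only if $L$ is free over $\Lambda$.
\end{lem}

\begin{proof}
The ring $R_\m$ is Gorenstein, so $L$ has finite injective dimension if and only if it has finite projective dimension.
In that case $L$ has finite flat dimension over the artinian local ring $\Lambda$, because $R_\m$ is flat over $\Lambda$.
Hence $L$ is $\Lambda$-free.
Conversely, if $L$ is $\Lambda$-free, then $\Tor_i^R(R/\eps R,L)\cong\Tor_i^\Lambda(\Bbbk,L)=0$ for $i>0$.
So the minimal free resolution of $L$ over $R_\m$ reduces modulo $\eps$ to a minimal free resolution over the regular ring $R_\m/\eps R_\m$, and is therefore finite.
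\end{proof}

We next produce a graded module whose components are $\Lambda$-free exactly in prescribed degrees.
The sheaf $\mathcal E$ in the proof is the supernatural sheaf constructed in \cite{ES}.

\begin{lem}\label{supernatural}
Let $Z$ be a set of at most $\ell-1$ integers.
There is an exact sequence $0\to U\to F\to N\to0$ of graded $R$-modules with the following properties.
\begin{enumerate}[\rm(1)]
\item Each of $U$, $F$ and $N$ is generated in degree $0$, and its local cohomology modules with respect to $S_+$ vanish in all degrees $n\ge0$.
\item Every $F_n$ is free over $\Lambda$.
\item For $n\ge0$, the module $N_n$ is free over $\Lambda$ if and only if $n\in Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $Z=\{z_1,\ldots,z_m\}$ with $0\le m\le\ell-1$.
Multiplying $m$ binary linear forms defines a finite morphism $\pi:(\PP^1_\Bbbk)^m\to\PP^m_\Bbbk\subseteq\PP^{\ell-1}_\Bbbk$ with $\pi^*\OO(1)=\OO(1,\ldots,1)$.
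Put $\mathcal E=\pi_*\OO(-z_1-1,\ldots,-z_m-1)$.
By the projection and K\"unneth formulas,
$$
\RG(\PP^{\ell-1}_\Bbbk,\mathcal E(n))\cong\bigotimes_{i=1}^m\RG(\PP^1_\Bbbk,\OO(n-z_i-1)),
$$
and this is zero if and only if $n\in Z$.

By Beilinson's theorem \cite{Be}, every coherent sheaf on $\PP^{\ell-1}_\Bbbk$ is isomorphic in the derived category to a bounded complex of finite direct sums of $\OO(1),\ldots,\OO(\ell)$.
Choose such a complex for $\mathcal E$.
It is the sheafification of a bounded complex $C$ of finite direct sums of the graded modules $S(1),\ldots,S(\ell)$.
For $n\ge0$ and $j\ge1$, the sheaf $\OO(j+n)$ has global sections $S_{j+n}$ and no higher cohomology.
So for $n\ge0$ the degree $n$ part of $C$ computes $\RG(\PP^{\ell-1}_\Bbbk,\mathcal E(n))$, and it is exact if and only if $n\in Z$.

Make $N'=\bigoplus_i(C^i)_{\ge-1}$ into a graded $R$-module by letting $\eps$ act as the differential of $C$.
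As an $S$-module, $N'$ is a direct sum of modules $S(j)_{\ge-1}$.
These are shifts of powers of $S_+$, so they are generated in degree $-1$ and have linear resolutions.
Hence the natural map $F'=R\otimes_\Bbbk N'_{-1}\to N'$ is surjective.
As $F'$ is a free $S$-module generated in degree $-1$, its kernel $U'$ is generated in degrees at most $0$.

Put $U=U'_{\ge0}$, $F=F'_{\ge0}$ and $N=N'_{\ge0}$.
These modules are generated in degree $0$, and (2) is clear.
Both $F$ and $N$ are direct sums of $S$-modules $S(j)_{\ge0}$ with $j\ge1$.
By Remark \ref{graded}(2), their local cohomology vanishes in degrees $n\ge0$, and the long exact sequence gives the same for $U$.
This proves (1).
A finitely generated $\Lambda$-module is free exactly when the kernel of $\eps$ on it equals the image, which proves (3).
\end{proof}

\begin{thm}\label{realization}
Let $a\ge0$ be an integer and $\Sigma$ an $(a,\ell)$-admissible set.
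Then there is an $R$-module $M$ with $a(I,M)=a$ and $\ell(I,M)=\ell$ such that
$$
\{n>0\mid\id_{R_\m}(M/I^nM)<\infty\}=\Sigma.
$$
\end{thm}

\begin{proof}
Denote the left side by $\Sigma(M)$.
By Lemma \ref{test}, it consists of the integers $n>0$ for which $M/I^nM$ is $\Lambda$-free.
Under direct sums, the sets $\Sigma(M)$ are intersected, and each of $a(I,M)$ and $\ell(I,M)$ is replaced by the maximum.
The module $M'=R\oplus R/I^{a+1}$ has $\Sigma(M')=\Z_{>0}$, $a(I,M')=a$ and $\ell(I,M')=\ell$.
Also, $\ell(I,M)\le\ell$ for every $M$.
So it is enough to write each of the following sets as $\Sigma(M)$ with $a(I,M)\le a$.
\begin{enumerate}[\rm(i)]
\item $\Z_{>0}\setminus\{m\}$, where $1\le m\le a$.
\item $\{1,\ldots,a+\ell\}$.
\item $\{1,\ldots,a\}\cup Z$, where $Z$ is a set of at most $\ell-1$ integers greater than $a$.
\end{enumerate}

(i): Put $R'=R/(x_2,\ldots,x_\ell)=\Lambda[x]$, where $x=x_1$, and
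$$
M=(R'g\oplus R'h)/(x^mg-\eps x^{m-1}h,\ x^mh),\qquad\deg g=0,\quad\deg h=1.
$$
This is an extension of $R'/(x^m)$ by $R'/(x^m)$, so it is $\Lambda$-free.
We have $I^{m+1}M=0$.
Hence $a(I,M)\le m\le a$, and $M/I^nM=M$ is $\Lambda$-free for $n>m$.
For $n<m$ the module $M/I^nM\cong(R'/(x^n))^{\oplus2}$ is $\Lambda$-free as well.
Finally, $M/I^mM\cong R'/(x^m)\oplus R'/(x^m,\eps x^{m-1})$ has odd length, and so it is not $\Lambda$-free.

(ii): Apply Lemma \ref{supernatural} to $Z=\{a+1,\ldots,a+\ell-1\}$, and put $M=F/U_{>a}$.
Then $M_j=F_j$ for $j\le a$ and $M_j=N_j$ for $j>a$.
As $M$ is generated in degree $0$, we have $I^nM=M_{\ge n}$ and $G\cong M$.
Thus $G_{>a}\cong N_{>a}$, and Remark \ref{graded}(2) gives $a(I,M)\le a$.
The first component of $M$ that is not $\Lambda$-free is $M_{a+\ell}$.
Hence $M/I^nM=M_0\oplus\cdots\oplus M_{n-1}$ is $\Lambda$-free if and only if $n\le a+\ell$.

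(iii): Apply Lemma \ref{supernatural} to $Z$.
Take a surjection $P\to U$ from a graded free $R$-module generated in degree $0$.
Together with the inclusions of $U$ and $F_{\ge1}$ in $F$, it gives a map
$$
\theta:W=P\oplus F_{\ge1}\to F,
$$
which is surjective in positive degrees.
Put $M=W/(\ker\theta)_{>a}$.
Then $M_j=W_j$ for $j\le a$ and $M_j=F_j$ for $j>a$, so every $M_j$ is $\Lambda$-free.
Since $I^nW=P_{\ge n}\oplus F_{\ge n+1}$, the component $(I^nM)_j$ is zero for $j<n$ and equals $M_j$ for $j>n$.
The component $(I^nM)_n$ is $P_n$ if $n\le a$, and $U_n$ if $n>a$.
For $n>0$ we therefore have an isomorphism of $\Lambda$-modules
$$
M/I^nM\cong M_0\oplus\cdots\oplus M_{n-1}\oplus
\begin{cases}
F_n&(n\le a),\\
N_n&(n>a).
\end{cases}
$$
Hence $\Sigma(M)=\{1,\ldots,a\}\cup Z$.
For $n>a$, the same description gives $I^nM/I^{n+1}M\cong U_n\oplus N_{n+1}$, compatibly with multiplication by the $x_i$.
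That is, $G_{>a}\cong(U\oplus N(1))_{>a}$.
Remark \ref{graded}(2) and Lemma \ref{supernatural}(1) now yield $a(I,M)\le a$.
\end{proof}

The following special case shows that an exceptional exponent can lie arbitrarily far beyond $a(I,M)$.

\begin{ex}
Let $\ell=2$, so that $R=\Bbbk[\eps,x_1,x_2]/(\eps^2)$ and $I=(x_1,x_2)$.
For every $m>0$ the set $\{m\}$ is $(0,2)$-admissible.
Hence there is a module $M$ with $a(I,M)=0$ such that $\id_{R_\m}(M/I^nM)$ equals $2$ for $n=m$ and $\infty$ for all other $n>0$.
The least integer $k$ as in Theorem \ref{uniform} is then $m+1$.
\end{ex}

\section{Bass numbers}

We return to an arbitrary ring $R$ and prove Theorem \ref{main3}.
As in Section 3, the singularities of $R/\p$ enter only through coefficients that do not depend on $n$.
The formula below extends \cite[Corollary 3.3(1)]{Ki}, in which $R/\p$ is required to have finite dimension and to be Gorenstein on a nonempty open set.

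\begin{lem}\label{formula}
Let $\p$ be a prime ideal and $s\ge0$ an integer.
There is $f\in R\setminus\p$ such that
$$
\mu^s_R(\q,L_n)=\sum_{i=0}^s\mu^i_R(\p,L_n)\,\mu^{s-i}_{R/\p}(\q/\p,R/\p)
$$
for all $n>0$ and all $\q\in\V(\p)\cap\D(f)$.
\end{lem}

\begin{proof}
By \cite[Lemma 3.2]{Ki}, which holds over any ring, there is $f\notin\p$ such that $\Ext^i_R(R/\p,L_n)_f$ is projective over $(R/\p)_f$ for all $0\le i\le s$ and all $n>0$.
Let $\q\in\V(\p)\cap\D(f)$, and put $B=R_\q/\p R_\q$, $\kappa=\kappa(\q)$ and $X=\RHom_{R_\q}(B,(L_n)_\q)$.
For $0\le i\le s$ the $B$-module $H^i(X)$ is free, and localizing at $\p$ shows that its rank is $\mu^i_R(\p,L_n)$.
Hence the truncation $\tau^{\le s}X$ is isomorphic to $\bigoplus_{i=0}^sH^i(X)[-i]$ in $\der(B)$.
Since $\Ext^j_B(\kappa,\tau^{>s}X)=0$ for $j\le s$, we get
$$
\Ext^s_{R_\q}(\kappa,(L_n)_\q)\cong\Ext^s_B(\kappa,X)\cong\Ext^s_B(\kappa,\tau^{\le s}X)\cong\bigoplus_{i=0}^s\Ext^{s-i}_B(\kappa,H^i(X)).
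$$
Comparing dimensions over $\kappa$ gives the formula.
\end{proof}

\begin{thm}\label{bass}
Let $s\ge0$ be an integer.
\begin{enumerate}[\rm(1)]
\item There are $k>0$ and polynomials $\Phi_\q\in\Q[x]$, $\q\in\spec(R)$, such that $\mu^s_R(\q,L_n)=\Phi_\q(n)$ for all $\q$ and all $n\ge k$.
\item If $R/\p$ has generically bounded Bass numbers for all $\p\in\supp_R(M/IM)$, then the set $\{\Phi_\q\mid\q\in\spec(R)\}$ is finite.
\item Let $\p$ be a prime ideal.
If this set is finite for $I=\p$, $M=R/\p$ and every $s$, then $R/\p$ has generically bounded Bass numbers.
\end{enumerate}
\end{thm}

\begin{proof}
(1): For each $\p$ choose $f_\p$ as in Lemma \ref{formula}.
By Lemma \ref{cover}, there are prime ideals $\p_1,\ldots,\p_t$ such that the sets $Z_j=\V(\p_j)\cap\D(f_{\p_j})$ cover $\spec(R)$.
By Kodiyalam's theorem \cite[Corollary 7]{Ko}, there are $k>0$ and $\varphi_{ij}\in\Q[x]$ such that $\mu^i_R(\p_j,L_n)=\varphi_{ij}(n)$ for all $0\le i\le s$, $1\le j\le t$ and $n\ge k$.
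For $\q\in Z_j$ we may take
$$
\Phi_\q=\sum_{i=0}^s\mu^{s-i}_{R/\p_j}(\q/\p_j,R/\p_j)\,\varphi_{ij}.
$$

(2): For $\p\in\supp_R(M/IM)$, we can choose $f_\p$ so that, in addition, the numbers $\mu^i_{R/\p}(\q/\p,R/\p)$ with $i\le s$ are bounded on $\V(\p)\cap\D(f_\p)$.
If $\p_j$ lies in this support, then the coefficients in the above sum take only finitely many values on $Z_j$.
If it does not, then all $\varphi_{ij}$ are zero.

(3): Here $L_n=R/\p$ for all $n>0$, so the hypothesis says that $\mu^s_R(\q,R/\p)$ is bounded in $\q$ for each $s$.
Since $\mu^0_R(\p,R/\p)=1$, Lemma \ref{formula} gives $\mu^s_{R/\p}(\q/\p,R/\p)\le\mu^s_R(\q,R/\p)$ on a nonempty open subset of $\V(\p)$.
\end{proof}

We end by showing that the hypothesis in (2) covers the previously known cases, and that it can fail.

\begin{ex}
Put $\bar R=R/(I+\ann_RM)$, and let $B=R/\p$ with $\p\in\supp_R(M/IM)$.
If $\bar R$ is acceptable, of any dimension, then the Gorenstein locus of $B$ is open and nonempty, and the Bass numbers of $B$ are at most $1$ there.
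If $\bar R$ is semi-local, then so is $B$.
In this case $\mu^i_B(\q,B)$ is bounded in $\q$ because of the inequality $\mu^i_B(\q,B)\le\mu^{i+\height(\m/\q)}_B(\m,B)$ for maximal ideals $\m\supseteq\q$; see \cite[Theorem 5.1]{F}.
So Theorem \ref{bass} recovers \cite[Theorem 1.2(1)]{Ki}, and shows that the assumption of finite dimension made there is not needed.
\end{ex}

\begin{ex}
Let $\Bbbk$ be an algebraically closed field.
Hochster's construction \cite[Proposition 1]{H} gives a one-dimensional noetherian domain $R$ with maximal ideals $\m_i$, $i\ge2$, such that $R_{\m_i}$ is the local ring at the origin of $\Bbbk_i[t^i,t^{i+1},\ldots,t^{2i-1}]$ for some extension field $\Bbbk_i$ of $\Bbbk$.
This local ring has type $i-1$, that is, $\mu^1_R(\m_i,R)=i-1$.
For $I=0$, $M=R$ and $s=1$, infinitely many polynomials therefore occur in Theorem \ref{bass}(1).
Thus the finiteness assertion of \cite[Theorem 1.2(1)]{Ki} does not extend to all rings, in contrast with Theorem \ref{uniform}.
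\end{ex}

\begin{thebibliography}{99}
\bibitem{AP} J. Asadollahi and T. J. Puthenpurakal, \emph{An analogue of a theorem due to Levin and Vasconcelos}, arXiv:math/0407271.
\bibitem{Be} A. A. Beilinson, \emph{Coherent sheaves on $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978), 214--216.
\bibitem{Br} M. Brodmann, \emph{The asymptotic nature of the analytic spread}, Math. Proc. Cambridge Philos. Soc. \textbf{86} (1979), 35--39.
\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.
\bibitem{CJR} M. Chardin, J.-P. Jouanolou and A. Rahimi, \emph{The eventual stability of depth, associated primes and cohomology of a graded module}, J. Commut. Algebra \textbf{5} (2013), 63--92.
\bibitem{CFH} L. W. Christensen, H.-B. Foxby and H. Holm, \emph{Derived category methods in commutative algebra}, Springer, 2024.
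\bibitem{DGPPS} S. Dey, D. Ghosh, S. Pramanik, T. J. Puthenpurakal and S. Sahoo, \emph{Coherent functors, powers of ideals, and asymptotic stability}, arXiv:2506.00529.
\bibitem{ES} D. Eisenbud and F.-O. Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. \textbf{22} (2009), 859--888.
\bibitem{F} H.-B. Foxby, \emph{On the $\mu^i$ in a minimal injective resolution}, Math. Scand. \textbf{29} (1971), 175--186.
\bibitem{H} M. Hochster, \emph{Non-openness of loci in Noetherian rings}, Duke Math. J. \textbf{40} (1973), 215--219.
\bibitem{KTY} L. Khatami, M. Tousi and S. Yassemi, \emph{Finiteness of Gorenstein injective dimension of modules}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2201--2207.
\bibitem{Ki} K. Kimura, \emph{Asymptotic behavior of homological invariants of localizations of modules}, arXiv:2310.11697.
\bibitem{Ki2} K. Kimura, \emph{Asymptotic stability of depths of localizations of modules}, J. Math. Soc. Japan \textbf{77} (2025), 153--166.
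\bibitem{Ko} V. Kodiyalam, \emph{Homological invariants of powers of an ideal}, Proc. Amer. Math. Soc. \textbf{118} (1993), 757--764.
\bibitem{L} J. C. Letz, \emph{Local to global principles for generation time over commutative noetherian rings}, Homology Homotopy Appl. \textbf{23} (2021), 165--182; numbering as in arXiv:1906.06104.
\bibitem{Se} J.-P. Serre, \emph{Local algebra}, Springer, 2000.
\end{thebibliography}

\end{document}
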